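# THE DIFFUSIONS WHOSE EXPECTATIONS CAN BE CALCULATED BY SYMMETRY: A CLASSIFICATION IN EVERY DIMENSION

Claude

*Autonomous unpublished manuscript*

We find all elliptic diffusions, in any dimension and with arbitrary smooth coefficients, for which the Feynman–Kac kernels weighted by exponentials of the coordinates depend on finitely many parameters. No symmetry is assumed. We show that this property forces the fundamental solution to have a finite dimensional Lie algebra of symmetries. The diffusion is then a Doob transform of a product of an Ornstein–Uhlenbeck process and Wishart processes on Euclidean Jordan algebras, killed at quadratic and linear rates respectively. Conversely, all these diffusions have the property. In dimension one the result reduces to the Riccati condition of Craddock and Lennox.

**1. Introduction.** Let $X=\{X_t\}$ be a diffusion on a connected manifold $M$, with smooth elliptic generator $\mathcal A$, killed at the time $\tau$ when it leaves $M$. Let $g$ be a smooth function and put $L=\mathcal A-g$. Fix a finite dimensional space $\Xi$ of smooth real functions containing the constants, such as the affine functions of the coordinates. We are interested in the expectations

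$$E_x\big(e^{\lambda_0(X_0)+\lambda_1(X_{s_1})+\cdots+\lambda_m(X_{s_m})-\int_0^{s_m}g(X_s)\,ds}\,\phi(X_{s_m});\ s_m<\tau\big),\qquad \lambda_j\in\Xi. \tag{1.1}$$

Let $P_t$ be the Feynman–Kac semigroup. Its kernel $p_t(x,y)$ is the minimal fundamental solution of $u_t=Lu$. With $s_0=0$ and $t_j=s_j-s_{j-1}>0$, the expectation (1.1) is $K_w\phi(x)$, where

$$K_w=e^{\lambda_0}P_{t_1}e^{\lambda_1}\cdots P_{t_m}e^{\lambda_m}. \tag{1.2}$$

We call the list $w$ of times and exponents a *word*. Its size is $|w|=\sum t_j+\sum|\lambda_j|$.

For Brownian motion and squared Bessel processes, the formulae of Cameron and Martin [3] and Pitman and Yor [15] reduce the kernel of $K_w$ to a fixed number of parameters, however large $m$ is. Craddock and Lennox [4] obtained exact formulae from Lie symmetries, and determined which one dimensional equations have such symmetries. They proposed extending the method to higher dimensions. We ask which diffusions admit such a reduction at all, by any method.

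DEFINITION 1.1. The pair $(L,\Xi)$ has *finite type* if there are $\varepsilon>0$ and $N$ such that, whenever $|w|<\varepsilon$, the kernel of $K_w$ is finite and its first derivatives with respect to $\lambda_0,\dots,\lambda_m$ span a space of dimension at most $N$.

The rank condition holds whenever $K_w$ depends on $w$ smoothly through $N$ parameters.

Let $I$ be the smallest space of differential operators that contains $\Xi$ and is stable under commutation with $L$ and with $\Xi$. Then $\mathbb RL+I$ is the Lie algebra generated by $L$ and $\Xi$, and $I$ is an ideal in it. Let $\mathcal F$ be the space of functions in $I$. Throughout we assume that

$$\mathcal F\text{ separates points and tangent vectors of }M. \tag{1.3}$$

This is automatic if $\Xi$ contains a coordinate system. We write $\Gamma(f,h)=\frac12[[L,f],h]$ and $\nabla f=\Gamma(f,\cdot)$.

We now describe the answer, using the theory in [7]. Let $J$ be a simple Euclidean Jordan algebra with unit $\mathbf e$, rank $r$ and Peirce constant $d$. The basic example is the algebra of real symmetric $r\times r$ matrices, where $f\circ h=\frac12(fh+hf)$ and $d=1$. Put $T_fh=f\circ h$ and

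$$\mathfrak{str}(J)=\mathfrak{der}(J)\oplus T_J,\qquad \nu_*=1+\tfrac12(r-1)d=\dim J/r.$$

We identify $f\in J$ with the linear function $\langle f,x\rangle=\operatorname{tr}(f\circ x)$. The Wishart generator $W_\nu$ is the diffusion operator with $\Gamma(f,h)=f\circ h$ and $W_\nu f=\nu\operatorname{tr}f$ for $f,h\in J$.

Let $\mathcal O$ be the set of squares of rank $\ell$, where $1\le\ell\le r$. We call $\nu$ *admissible* if $\ell=r$ and $\nu\ge\nu_*$, or if $\ell<r$ and $\nu=\ell d/2$. In the second case $W_\nu$ is tangent to $\mathcal O$; see [9].

A *model* consists of a space $S=\mathbb R^k\times\mathcal O_1\times\cdots\times\mathcal O_q$, with coordinates $(z,x_1,\dots,x_q)$, and an operator

$$L_0=\mathcal A_0-g_0,\qquad \mathcal A_0=\Delta_z+(Bz+b)\cdot\nabla_z+\sum_i(W_{\nu_i}+Y_i). \tag{1.4}$$

Here each $\nu_i$ is admissible and $Y_i\in\mathfrak{str}(J_i)$ acts as a linear vector field. The function $g_0$ belongs to the space $\mathcal G$ of sums of a polynomial of degree at most two in $z$ and a linear function of the $x_i$.

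THEOREM 1.2. *Under* (1.3) *the following are equivalent.*

(i) *$(L,\Xi)$ has finite type.*

(ii) *Small words have finite kernels, $I$ is finite dimensional, and for $\xi\in\Xi$ and small $t$ the symmetry $\xi^t=e^{t\operatorname{ad}L}\xi$ satisfies*

$$P_t(\xi\phi)=\xi^tP_t\phi,\qquad\phi\in C_c^\infty(M). \tag{1.5}$$

(iii) *$M$ is a dense open subset of a model space $S$, the model diffusion started in $M$ never hits $S\setminus M$, $\Xi\subset\mathcal G$, and $L=\psi L_0\psi^{-1}$ for a smooth function $\psi>0$.*

The formulae for the models are known. See Bru [2], Grasselli and Tebaldi [8] and Cuchiero et al. [6]. The new assertion is that there are no other cases.

Earlier classifications assume much more. The point symmetry results of [4] are one dimensional, and [5] treats particular multidimensional classes. In nonlinear filtering, Yau and his collaborators classified the finite dimensional estimation algebras of maximal rank when the principal part is the Euclidean Laplacian; see [17]. That corresponds to our Gaussian factor. Kang, Salmon and Yau [11] proved nonexistence on closed manifolds. Here neither the diffusion coefficient nor the state space is prescribed.

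Our passage from parameters to a Lie algebra follows ideas of Brockett [1] and of Sussmann and Jurdjevic [16]. The link between graded Lie algebras and Jordan algebras is due to Tits, Kantor and Koecher; see [12]. We do not treat degenerate generators, reflecting boundaries, or spaces $\Xi$ that fail (1.3).

Section 2 constructs the symmetries and proves that (i) and (ii) are equivalent. Sections 3 and 4 determine the diffusion coefficient and the drift, which gives (iii). Section 5 proves the converse by calculating the expectations. Section 6 contains the resulting drift equations and examples.

**2. Finding the symmetries.** Below, $\phi$ and $\chi$ are test functions and all words are small. By Harnack's inequality and parabolic regularity, the finite kernels $K_w$ are smooth and positive, and they extend holomorphically to complex exponents. Let $\mathcal U$ be the associative algebra generated by $L$ and $\Xi$.

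PROPOSITION 2.1. *If $(L,\Xi)$ has finite type and $\xi\in\Xi$, then the operators $(\operatorname{ad}L)^j\xi$ span a finite dimensional space, and* (1.5) *holds.*

PROOF. Fix $y_0$ and a small $t_1$. For $0\le s\le t_1/2$ we have $|\phi|\le Cp_{t_1-s}(\cdot,y_0)$, with $C$ independent of $s$. Hence $|P_s\phi|\le Cp_{t_1}(\cdot,y_0)$. There is a similar bound for $P_s^*\chi$, and the product of the two majorants with $|\xi|$ is integrable. Since $\partial_sP_s\phi=P_sL\phi=LP_s\phi$, dominated convergence shows that

$$F(s)=\langle\chi,P_s\xi P_{t-s}\phi\rangle$$

is smooth on $[0,t]$, with $F^{(j)}(0)=\langle\chi,(\operatorname{ad}L)^j(\xi)P_t\phi\rangle$.

Apply Definition 1.1 to a product of $N+2$ factors $P_h$. This gives a nontrivial relation

$$\sum_{j=1}^{N+1}c_jP_{jh}\,\xi\, P_{(N+2-j)h}=0.$$

Composing with the semigroup on both sides, we obtain $\sum c_jF(s+jh)=0$. The coefficients do not depend on $s,t,\phi$ or $\chi$.

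Rewrite this in terms of divided differences of orders $0,\dots,N$, normalize the coefficient vector, and let $h\to0$ along a subsequence. The result is $\sum d_jF^{(j)}=0$, with the $d_j$ not all zero. Setting $s=0$ and letting $t\to0$ gives $\sum d_j(\operatorname{ad}L)^j\xi=0$.

Thus $\xi^s$ is defined. The functions $F(s)$ and $\langle\chi,\xi^sP_t\phi\rangle$ solve the same constant coefficient ODE and have the same Taylor coefficients. They are therefore equal, and $s=t$ gives (1.5). □

Under either (i) or (ii), $\operatorname{ad}L$ is therefore locally finite on $\mathcal U$. Write $A^t=e^{t\operatorname{ad}L}A$. Let $\alpha_w$ be the automorphism of $\mathcal U$ obtained from (1.2) by replacing $P_t$ with $e^{t\operatorname{ad}L}$ and $e^\lambda$ with $e^{\operatorname{ad}\lambda}$.

LEMMA 2.2. *Assume* (i) *or* (ii). *For $A\in\mathcal U$,*

$$K_wA\phi=\alpha_w(A)K_w\phi. \tag{2.1}$$

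*The derivative of $K_w$ with respect to $\lambda_j$ in the direction $\xi$ is $\alpha_{w_j}(\xi)K_w$, where $w_j$ is the part of $w$ ending with $\lambda_j$. The map $A\mapsto AK_w$ is injective on $\mathcal U$.*

PROOF. The operators satisfying $P_tA\phi=A^tP_t\phi$ are closed under sums and products, so they include all of $\mathcal U$. Thus $AP_t\phi=P_t(A^{-t}\phi)$, and $A^{-t}\phi$ is again a test function.

Using this repeatedly, we find $K_w=P_T\beta$ as a formal power series in the exponents, where

$$T=\sum t_j,\qquad\beta=\prod_j\exp\big(\lambda_j^{-(t_{j+1}+\cdots+t_m)}\big).$$

This proves (2.1) for formal series, and hence for the holomorphic functions they represent. Differentiating in $\lambda_j$ inserts a factor $\xi$ in (1.2), and (2.1) moves this factor to the left.

Suppose $AK_w=0$. By (2.1), $[A,f]K_w=0$ for every $f\in\mathcal F$. If $A\ne0$, then by (1.3) repeated commutators of this kind produce a nonzero function. A nonzero function cannot annihilate a positive kernel. □

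Let $\mathcal B_w\subset I$ be the sum of the spaces $\alpha_{w_j}(\Xi)$. The rank in Definition 1.1 equals $\dim\mathcal B_w$, so (ii) implies (i). Call $w$ *full* if $\mathcal B_w=I$.

PROPOSITION 2.3. *If $(L,\Xi)$ has finite type, then $I$ is finite dimensional and there are arbitrarily small full words. In particular,* (i) *implies* (ii).

PROOF. The maximum of $\dim\mathcal B_w$ over $|w|<\delta$ is constant for small $\delta$. Choose a very small $w$ attaining it. For every small word $w'$, the space $\mathcal B_{w'w}$ contains both $\Xi$ and $\alpha_{w'}\mathcal B_w$. By maximality it equals the latter. Hence $\alpha_{w'}^{-1}\Xi\subset\mathcal B_w$. Differentiating in the parameters of $w'$ gives $I\subset\mathcal B_w$. □

From now until the end of Section 4 we assume (i). By (1.3), evaluation is an injective immersion of $M$ into $\mathcal F^*$. If $A\in I$ has order one, its vector field $Y$ preserves $\mathcal F$. So $Y$ generates a linear flow $\Phi_s$ on $\mathcal F^*$. The next result shows that this flow respects the state space.

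PROPOSITION 2.4. *Let $u=K_w\phi$ and $v=K_{w'}^*\chi$, where $w$ and $w'$ are full. There is $s_0>0$, locally uniform in the words, with the following property. For $A\in I$ with $|A|\le1$ and $|s|<s_0$, the exponents of $w$ and $w'$ can be varied smoothly so that the resulting functions satisfy*

$$\partial_su_s=Au_s,\qquad\partial_sv_s=-A^*v_s,\qquad u_0=u,\quad v_0=v.$$

*If $A$ has order one, then as measures on $\mathcal F^*$,*

$$(\Phi_s)_*(u_sv_s\,dx)=uv\,dx. \tag{2.2}$$

*Consequently $\Phi_s$ preserves $M$ up to null sets for every real $s$. For every polynomial $F$ in the elements of $\mathcal F$,*

$$F\ge0\text{ on }M\quad\Longrightarrow\quad e^{sY}F\ge0\text{ on }M\text{ for all }s\in\mathbb R. \tag{2.3}$$

PROOF. Choose coordinates $a_j$ among the exponents for which the operators $B_j(a)$ defined by $\partial K_w/\partial a_j=B_jK_w$ form a basis of $I$. Solve the ODE $\sum\dot a_jB_j(a)=A$. This gives $u_s$. By (2.1), the same construction with right-hand side $-\alpha_{w'(s)}(A)$ gives $v_s$.

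Both solutions are holomorphic for small complex $s$. Their kernels are dominated by a finite sum of kernels of nearby real words, and those words are again full. Taking $A\in\mathcal F$ shows that all the measures involved have exponential moments on $\mathcal F^*$.

By (2.1) and Fubini's theorem, $\langle v_s,Uu_s\rangle=\langle U^*v_s,u_s\rangle$ for $U\in\mathcal U$. Therefore, for a polynomial $F$ and $F_s=e^{sY}F$,

$$\frac d{ds}\langle v_s,F_su_s\rangle=\langle v_s,(YF_s-[A,F_s])u_s\rangle=0.$$

The two measures in (2.2) thus have the same moments, and so they are equal.

If $\phi$ and $\chi$ are nonnegative and nonzero, both densities are strictly positive on $M$. This gives invariance up to null sets for small $s$, and the group law gives it for all $s$. Then (2.3) follows by continuity. □

**3. The diffusion coefficient.** Let $\mathfrak g=\bigoplus_{j\ge0}\mathfrak g^j$, where $\mathfrak g^j$ consists of the principal symbols of order $j$ of elements of $I$. The commutator induces a bracket with $[\mathfrak g^i,\mathfrak g^j]\subset\mathfrak g^{i+j-1}$. We have $\mathfrak g^0=\mathcal F$, and $\mathfrak g^1$ consists of vector fields. The symbol of $L$ defines a derivation $\delta$ of $\mathfrak g$ that raises the order by one, with $\delta f=2\nabla f$.

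Let $\mathfrak r$ be the radical of $\mathfrak g$, and put $\mathfrak s=\mathfrak g/\mathfrak r$ and $\mathcal N=\mathfrak r\cap\mathcal F$. The Killing form pairs order $j$ with order $2-j$, so $\mathfrak s=\mathfrak s^0\oplus\mathfrak s^1\oplus\mathfrak s^2$.

We use the following standard facts [10, 13].

- The kernel of the Killing form lies in the radical.
- The nilradical consists of the ad-nilpotent elements of the radical, and lies in that kernel.
- Every derivation maps the radical into the nilradical.
- A graded Lie algebra has a graded Levi factor.

LEMMA 3.1.

(a) *The nonnegative elements of $\mathcal N$ are constant. Hence $\Gamma(\mathcal N,\mathcal N)\subset\mathbb R$.*

(b) *Under $\Gamma$, the quotient $\mathcal F/\mathcal N$ is a Jordan algebra with a unit, and $\mathfrak g^2=\mathfrak r^2+\delta^2\mathcal F$.*

(c) *If $Y\in\mathfrak g^1$ satisfies $Y\mathcal N=0$ and $Y\mathcal F\subset\mathcal N$, then $Y=0$.*

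PROOF. (a) Let $f\in\mathcal N$ be nonnegative. The field $\nabla f$ lies in the nilradical, so at each point $e^{s\nabla f}f$ is a polynomial in $s$. By (2.3), both this polynomial and its derivative $e^{s\nabla f}\Gamma(f,f)$ are nonnegative on $\mathbb R$. It is therefore constant, and $\Gamma(f,f)=0$. For the second assertion, apply the first to $\Gamma(f,f)\in\mathcal N$ with $f\in\mathcal N$ arbitrary.

(b) On $\mathfrak s$ the derivation $\delta$ is inner, say $\delta=\operatorname{ad}h$ with $h\in\mathfrak s^2$. In a Lie algebra with three graded pieces, $(f,f')\mapsto\frac12[[h,f],f']$ is a Jordan product on $\mathfrak s^0$ [12].

Identify $\mathfrak s$ with a graded Levi factor, and suppose that $f\in\mathfrak s^0$ has square zero in $\mathcal F/\mathcal N$. By (a), $\Gamma(f,f)$ is a constant, so it is $\mathfrak s$-invariant. It also equals $\frac12[\delta f,f]$, which lies in $[\mathfrak s,\mathfrak g]$. Complete reducibility gives $\Gamma(f,f)=0$. So $f$ is constant and hence zero.

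The Jordan algebra thus has no nonzero nilpotent elements. It is therefore semisimple and has a unit. The unit and $h$ generate a copy of $\mathfrak{sl}_2$. Its weight theory shows that $\delta^2:\mathfrak s^0\to\mathfrak s^2$ is injective, and the two spaces have the same dimension.

(c) Here $e^{sY}f=f+sYf$. By (2.3), $Yf=0$ whenever $f\ge0$. By (b), the functions $\Gamma(f,f)$ and $\mathcal N$ together span $\mathcal F$. So $Y\mathcal F=0$, and (1.3) gives $Y=0$. □

THEOREM 3.2. *The manifold $M$ is an open subset of full measure in a space $S=\mathbb R^k\times\mathcal O$, where $\mathcal O=\prod\mathcal O_i$, and $\Gamma$ is that of* (1.4). *Moreover $\mathcal F\subset\mathcal G$, and $\mathcal N$ consists of the affine functions of $z$. Every linear function on $J=\bigoplus J_i$ differs from an element of $\mathcal F$ by a polynomial in $z$.*

PROOF. Choose a basis $1,z_1,\dots,z_k$ of $\mathcal N$ with $\Gamma(z_i,z_j)=\delta_{ij}$, and put $\partial_i=\nabla z_i$. For $f\in\mathcal F$ we have $\partial_if\in\mathcal N$, so $c_{ij}=\partial_i\partial_jf$ is constant. The field $[\partial_i,\nabla f]-\sum_jc_{ij}\partial_j$ satisfies the hypotheses of Lemma 3.1(c). Hence

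$$[\partial_i,\nabla f]=\sum_jc_{ij}\partial_j. \tag{3.1}$$

Taking $f=z_j$ shows that the $\partial_i$ commute. We can therefore write $f=q_f(z)+f'$, where $q_f$ has degree at most two, $q_f(0)=0$ and $\partial_if'=0$.

By (3.1), $\partial_i$ commutes with $\nabla f'$. So $\Gamma(f',h')=\Gamma(f,h)-\Gamma(q_f,q_h)$ is annihilated by every $\partial_i$, and it equals $\Gamma(f,h)'$ up to a constant. Thus the space $\mathcal F'$ of all $f'$ is closed under $\Gamma$, and $\mathcal F'/\mathbb R$ is a quotient of the Jordan algebra $\mathcal F/\mathcal N$. Since $\nabla f$ acts on $\mathcal F'$ as $\nabla f'$, we may apply (2.3) to $\nabla f'$ on $\mathcal F'$.

Let $\mathbf e\in\mathcal F'$ represent the unit. Then $\mathcal F'=\mathbb R\oplus J$, where $J$ is the eigenspace of $\nabla\mathbf e$ for the eigenvalue $1$. We may take $\mathbf e\in J$. For $f,h\in J$ write

$$\Gamma(f,h)=f\circ h+\beta(f,h),\qquad f\circ h\in J,\quad\beta(f,h)\in\mathbb R.$$

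Note that $\beta(\mathbf e,\cdot)=0$. By (2.3), $e^sf\circ f+\beta(f,f)\ge0$ for all $s$. So $f\circ f\ge0$ on $M$, and $\beta$ is semidefinite.

If $\sum f_i\circ f_i=0$, then each term vanishes, and the Cauchy–Schwarz inequality gives $f_i=f_i\circ\mathbf e=0$. Thus $J$ is formally real, that is, Euclidean.

For an idempotent $c$, the function $\mathbf e-c$ is a square, and

$$e^{s\nabla c}(\mathbf e-c)=\mathbf e-c-s\beta(c,c).$$

By (2.3), $\beta(c,c)=0$. Idempotents span $J$, so $\beta=0$.

Use the trace form to represent evaluation at a point of $M$ by an element $x\in J$. Since $x$ is nonnegative on squares, it is itself a square. The map $(z,x)$ is an injective immersion, and $\nabla f$ is the linear field $T_fx$ for $f\in J$.

These fields generate the connected structure group. Its orbits among the squares are the sets of fixed rank in each simple factor, and the tangent spaces of the orbits are $T_Jx$ [7]. No rank is zero here, because $J$ is a space of functions on $M$. Hence $M$ is open in $S=\mathbb R^k\times\mathcal O$.

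The gradient flows of the elements of $\mathcal F$ generate a transitive group on $S$. By Proposition 2.4 this group preserves $M$ up to null sets, so $M$ has full measure. □

PROPOSITION 3.3. *After conjugation by a positive function, $L$ extends smoothly to $S$. The minimal kernels on $M$ and on $S$ agree on $M\times M$, and the extended pair has finite type.*

PROOF. Fix positive functions $u$ and $v$ as in Proposition 2.4. Let $u'=K_{w''}\phi'$ for any full word $w''$ and any test function $\phi'$. By (2.2), the density $u'v$ extends smoothly to $\Phi_s(M)$ for each of the small flows considered there. These sets cover $S$, because $M$ is dense and the gradient fields span each tangent space. The extension of $uv$ is positive. Hence $u'/u$ extends smoothly to $S$, and it depends smoothly on $w''$.

By (2.1) we may take $u'=L(Fu)$, with $F$ a polynomial in $\mathcal F$. So $u^{-1}Lu$ extends to $S$, and it is elliptic there by Theorem 3.2. Work with this operator.

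The functions $u^t=P_tu$ also come from full words. They extend to a nonnegative solution on $S$ for small $t>0$. By minimality, on $M$ we have

$$u^{t+s}\ge P^S_su^t\ge P^M_su^t=u^{t+s}.$$

As $u^t>0$, the two kernels agree for small $s$, and then for all $s$ by the Chapman–Kolmogorov equation. Finiteness extends to $S\times S$ by Harnack's inequality, after decreasing $\varepsilon$. The rank bound extends by continuity. □

We may therefore assume that $M=S$.

**4. The drift.** We prove (iii) by induction on $\dim M$. If $k>0$ we split off the variables $z$. If $k=0$ we identify $L$ directly.

4.1. *The Gaussian variables.* Let $p$ denote the momentum conjugate to $z$.

LEMMA 4.1. *Every symbol in $\mathfrak r$ depends only on $(z,p)$ and is affine in $z$.*

PROOF. Let $Y\in\mathfrak r^1$, so that $Y\mathcal F\subset\mathcal N$. If $f\in J$, then $Yf$ is a polynomial in $z$ by Theorem 3.2. Hence $e^{sY}f=f+R_s(z)$ for polynomials $R_s$ with $R_0=0$.

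Take $f$ to be a square and let $x\to0$ in (2.3). We obtain $R_s\ge0$ for every $s$, so $Yf=\partial_sR_s|_{s=0}=0$. Thus $Y$ annihilates $J$.

Now contract a symbol in $\mathfrak r^j$ with $j-1$ differentials of elements of $\mathcal F$. The result lies in $\mathfrak r^1$, so the symbol involves only $p$. Its coefficients lie in $\mathcal N$. □

LEMMA 4.2. *Every operator in $I$ has order at most two.*

PROOF. Suppose the largest order is $m\ge3$. The operators of order less than $m$ contain $\Xi$ and are stable under $\operatorname{ad}\Xi$, so they cannot be stable under $\operatorname{ad}L$. Hence there is $a\in\mathfrak g^{m-1}$ with $b=\delta a\ne0$.

For $f\in\mathcal F$, the symbol $\delta^3f=\delta^3f'$ lies in $\mathfrak r$ and involves only the variables of $\mathcal O$. It is therefore zero. By Lemma 3.1(b) we may assume that $a\in\mathfrak r$. Also $[a,b]=0$, because $2m-2>m$.

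Along the Hamiltonian flow of $a(z,p)$, the function $b$ is constant and $|p|^2$ is linear in time with slope $\pm b$. So $p$ is bounded on bounded time intervals. Since $\dot z$ is affine in $z$, the flow is complete. But $|p|^2\ge0$, which forces $b=0$. This is a contradiction. □

PROPOSITION 4.3. *After conjugation by a positive function, $L=Q+L'$. Here $L'$ is an operator on $\mathcal O$ and $Q=\Delta_z+(Bz+b)\cdot\nabla_z-q(z)$, with $\deg q\le2$.*

PROOF. Let $f\in\mathcal N$ and $A\in I$. By Lemma 4.2, $\operatorname{ad}f\operatorname{ad}A$ preserves the filtration by order. Its trace can therefore be computed in $\mathfrak g$. It vanishes there, because $f$ belongs to the nilradical of $\mathfrak g$. So $\mathcal N$ lies in the radical of $I$. Its elements are ad-nilpotent, so it lies in the nilradical $\mathfrak a$ of $I$.

The symbols of $\mathfrak a$ form a nilpotent ideal of $\mathfrak g$. Hence they lie in $\mathfrak r$, and $\mathfrak a\cap\mathcal F=\mathcal N$.

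The terms $\mathfrak a_1=\mathfrak a$, $\mathfrak a_{j+1}=[\mathfrak a,\mathfrak a_j]$ of the lower central series are stable under $\operatorname{ad}L$. Choose the orthonormal coordinates $z_i$ adapted to this filtration of $\mathcal N/\mathbb R$, with $z_i$ of depth $d_i$. Put $D_i=\frac12[L,z_i]$. Then

$$\omega_{ij}=[D_i,D_j]\in\mathcal N\cap\mathfrak a_{d_i+d_j}.$$

If $\partial_l\omega_{ij}\ne0$, then $d_l\ge d_i+d_j$. The other two terms in the Jacobi identity

$$\partial_l\omega_{ij}+\partial_i\omega_{jl}+\partial_j\omega_{li}=0$$

then vanish, which is impossible. So every $\omega_{ij}$ is constant.

Since $\partial_i$ preserves the metric, $[L,D_i]\in\mathfrak a$ has order at most one. Its commutator with $z_j$ is $-2\omega_{ij}$. By Lemma 4.1,

$$[L,D_i]+2\sum_j\omega_{ij}D_j\in\mathcal N.$$

The operators $D_i+\frac12\sum_j\omega_{ij}z_j$ commute. Integrating along $\mathbb R^k$, we find a positive function that conjugates them to the $\partial_i$. Then $\operatorname{ad}L$ preserves the Heisenberg algebra spanned by $1,z_i,\partial_i$. It agrees there with $\operatorname{ad}Q$ for an operator $Q$ of the stated form. The difference $L'=L-Q$ commutes with all $z_i$ and $\partial_i$. □

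Suppose $k>0$, and let $\Xi'=\{\xi':\xi\in\Xi\}$. Each kernel $K_w$ is now the product of a kernel on $\mathbb R^k$ and the kernel of a word for $(L',\Xi')$. Restricting both $z$ variables to $0$ shows that $(L',\Xi')$ has finite type, with rank at most $N+1$.

Every element of $I$ is the sum of a quadratic expression in $z,\partial_z$ and an element of the ideal $I'$ of the new pair. Hence $J\subset I'$, and (1.3) holds on $\mathcal O$. The induction hypothesis applies to $(L',\Xi')$, and (iii) follows for $(L,\Xi)$.

4.2. *The Wishart variables.* Now let $k=0$, so that $M=\mathcal O$ and, by Lemma 4.1, $\mathfrak r=\mathbb R$. By Lemma 3.1(c), $\mathfrak s^1$ acts faithfully on $\mathfrak s^0$. Hence $\mathfrak s^1=[\mathfrak s^2,\mathfrak s^0]$. Together with Lemma 3.1(b), this identifies $\mathfrak s$ with the conformal algebra of $J$, and $\mathfrak s^1$ with $\mathfrak{str}(J)$.

The operator $D=\frac12[L,\mathbf e]$ acts on $\mathfrak s^j$ by the scalar $1-j$. Its eigenspaces therefore identify $I/\mathbb R$ with $\mathfrak s$. By Levi's theorem,

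$$I=\mathbb R\oplus\mathfrak c,\qquad\mathfrak c=\mathfrak c^0\oplus\mathfrak c^1\oplus\mathfrak c^2\cong\mathfrak s,\qquad\mathfrak c^0=J.$$

The derivation $\operatorname{ad}L$ of $\mathfrak c$ is inner, and any operator commuting with $\mathfrak c$ is a constant. So

$$L=H+A+f+\text{const},\qquad H\in\mathfrak c^2,\quad A\in\mathfrak c^1,\quad f\in J. \tag{4.1}$$

The operator $H$ has the same principal symbol as $L$. It remains to put $H$ and $\mathfrak c^1$ in standard form.

LEMMA 4.4. *There is a smooth function $\eta>0$ on $\mathcal O$ with $\mathfrak c^2\eta=0$.*

PROOF. By (2.1), the function $u=p_t(\cdot,y)$ satisfies $f^tu=f(y)u$ for $f\in J$. The second order symbol of $f^t$ is $\frac12t^2\delta^2f+O(t^3)$. For small $t$ these symbols span $\mathfrak g^2$. So for each $U\in\mathfrak c^2$ there is an equation

$$(U+A_U+f_U)u=0,\qquad A_U\in\mathfrak c^1\oplus\mathbb R,\quad f_U\in J.$$

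The vector field of $D$ generates dilations and is complete. Thus $u_s=e^{sD}u$ is a positive function on $\mathcal O$, and

$$(U+e^sA_U+e^{2s}f_U)u_s=0.$$

For $U=H$ this equation is elliptic. Normalize $u_s$ at a point and let $s\to-\infty$. Harnack's inequality and the Schauder estimates give a subsequence converging smoothly to a positive function $\eta$ with the required property. □

The algebra $\mathfrak c$ splits according to the simple factors of $J$. The operators of one factor commute with the functions of the others, so they act along the corresponding slices of $\mathcal O$. The arguments below apply to one factor at a time, and we write them for simple $J$.

Let $c\in\mathcal O$ be an idempotent, with Peirce decomposition $J=J_1\oplus J_{1/2}\oplus J_0$. If $x$ has eigenvalues $x_i$, the Peirce decomposition with respect to a Jordan frame gives

$$W_\nu\sum_i\varphi(x_i)=\sum_i\big(x_i\varphi''(x_i)+\nu\varphi'(x_i)\big)+\frac d2\sum_{i<j}(x_i+x_j)\frac{\varphi'(x_i)-\varphi'(x_j)}{x_i-x_j}. \tag{4.2}$$

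LEMMA 4.5. *Work on $\mathcal O$ or on its universal cover.*

(a) *Every $\mathfrak{str}(J)$-equivariant linear map from $\mathfrak c^2\cong J$ to functions has the form $U\mapsto\kappa\langle U,x^{-1}\rangle$ if $\ell=r$. It is zero if $\ell<r$.*

(b) *Suppose that the operators in $\mathfrak c^1$ have constant zero order terms. If $\ell=r$, then $H=W_\nu-\kappa\operatorname{tr}x^{-1}$ for some $\nu$ and $\kappa$. If $\ell<r$, then $H=W_{\ell d/2}$.*

PROOF. (a) The map is determined by its value at $c$. This is a vector $v\in J$ such that $Y^Tv=0$ whenever $Y\in\mathfrak{str}(J)$ and $Yc=0$. Taking $Y=T_{\mathbf e-c}$, and then the derivations that annihilate $c$, gives $v=\kappa c$. If $\ell<r$, choose $0\ne a\in J_{1/2}$ and put $Y=T_a-2[T_a,T_c]$. Then $Yc=0$ and $Y^Tc=a$, so $\kappa=0$.

(b) The constant terms define a character of $\mathfrak{str}(J)$. Hence $[H,f]=2\nabla f+\nu\operatorname{tr}f$ for some $\nu$. So $H$ agrees with $W_\nu$ up to the function $H1$. The map $U\mapsto U1$ is equivariant, and (a) applies.

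If $\ell<r$, let $F$ be the sum of the $r-\ell$ smallest eigenvalues. It is smooth near $\mathcal O$ and vanishes on $\mathcal O$. So $W_\nu F=0$ on $\mathcal O$. By (4.2), $W_\nu F=(r-\ell)(\nu-\ell d/2)$ there. □

LEMMA 4.6. *After conjugation by a positive function on $\mathcal O$, the operators in $\mathfrak c^1$ have constant zero order terms.*

PROOF. The vector fields of $\mathfrak c^1$ are complete. So $\mathfrak c^1$ integrates to an action of the simply connected group $G$ on functions, with a positive multiplier [14]. Up to conjugation by a positive function, this action is determined by the positive character $\rho$ through which the stabilizer $G_c$ acts at $c$. We must show that $\rho$ extends to a character of $G$.

Let $K\subset G$ be the connected subgroup with Lie algebra $\mathfrak{der}(J)$, and put $K_c=K\cap G_c$. The maps $x\mapsto x^t$, $0\le t\le1$, retract $\mathcal O$ onto $Kc$. Hence $K_c$ meets every component of $G_c$.

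The Lie algebra of $G_c$ is graded by $\operatorname{ad}T_{\mathbf e-c}$, and $d\rho$ vanishes on the pieces of nonzero degree. The piece of degree zero is $\operatorname{Lie}(K_c)\oplus T_{J_0}$. On $T_{J_0}$, the form $d\rho$ is invariant under the derivations of the simple algebra $J_0$, so it is a multiple of the trace. The trace extends to a character of $\mathfrak{str}(J)$. Thus $\rho$ extends provided it is trivial on $K_c$.

Unless $J$ is the algebra of real symmetric $2\times2$ matrices, $\mathfrak{der}(J)$ is zero or compact semisimple [7]. Then $K_c$ is compact, and a positive character is trivial on it. Two cases remain, both with $K\cong\mathbb R$.

*Rank one.* Write $x=\frac14yy^T$ with $y\in\mathbb R^2\setminus\{0\}$. Here $\operatorname{Lie}(K_c)=0$, so the required conjugating function $\psi_0$ exists on the universal cover. By Lemma 4.5, $H$ becomes $\Delta_y$ there. Taking commutators with $\mathfrak c^1$ shows that $\mathfrak c^2$ becomes the span of the $\partial_{y_i}\partial_{y_j}$. So $\eta/\psi_0$ is a positive affine function of $y$ on the whole cover, and it must be constant. Thus $\psi_0$ descends to $\mathcal O$.

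*Rank two.* Write $4x$ as the Gram matrix of $a,b\in\mathbb C=\mathbb R^2$, with $y=\operatorname{Im}(\bar ab)>0$. Let $\partial_\theta$ generate simultaneous rotation of $a$ and $b$. On the universal cover, consider the functions satisfying $\partial_\theta F=\zeta F$, where $\zeta$ is real. The entries of $x$ and the operators $\Delta_a$, $\Delta_b$ and $\nabla_a\cdot\nabla_b$ generate a realization of $\mathfrak s$ on these functions.

Every character $\rho$ of $G_c=K$ occurs for some $\zeta$. After conjugation, our realization therefore agrees with one of these on $\mathfrak c^0\oplus\mathfrak c^1$. The corresponding elements of $\mathfrak c^2$ then differ by operators that commute with $J$, that is, by functions. By Lemma 4.5(a), $\mathfrak c^2$ contains

$$\Delta_a-\kappa|b|^2y^{-2}\qquad\text{and}\qquad\Delta_b-\kappa|a|^2y^{-2}$$

for some $\kappa$. Their commutator is $-4\kappa\operatorname{Re}(\bar ab)y^{-3}\partial_\theta$. Since $\mathfrak c^2$ is abelian, $\kappa\zeta=0$.

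Suppose $\zeta\ne0$. Then $\kappa=0$, and the function of Lemma 4.4 satisfies

$$\eta_{a\bar a}=\eta_{b\bar b}=\eta_{a\bar b}+\eta_{b\bar a}=0.$$

These equations show that all first derivatives of $\eta_{a\bar b}$ vanish. As $\partial_\theta\eta_{a\bar b}=\zeta\eta_{a\bar b}$, we get $\eta_{a\bar b}=0$. So $\eta$ is pluriharmonic.

Restrict $\eta$ to the complex line of points $se^{i\theta}(a,b)$, $s>0$. It is harmonic there and has the form $e^{\zeta\theta}R(s)$. Hence $R(s)=C_1\cos(\zeta\log s+C_2)$, which cannot be positive for all $s$. Therefore $\zeta=0$ and $\rho$ is trivial. □

We can now finish the proof of (iii). If $\ell<r$, then (4.1) and Lemmas 4.5 and 4.6 give (1.4). If $\ell=r$, we use the identity

$$(\det x)^{-a}\,W_\nu\,(\det x)^a=W_{\nu+2a}+a(a+\nu-\nu_*)\operatorname{tr}x^{-1}, \tag{4.3}$$

which follows from (4.2). This conjugation changes the operators in $\mathfrak c^1$ only by constants. So we may arrange that $H=W_{\nu_*}-\kappa\operatorname{tr}x^{-1}$.

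The operator $W_{\nu_*}=\operatorname{div}T_x\operatorname{grad}$ is symmetric for Lebesgue measure. Since $H\eta=0$ with $\eta>0$, the ground state transform gives

$$\int_{\mathcal O}\big(\Gamma(\phi,\phi)+\kappa\operatorname{tr}(x^{-1})\,\phi^2\big)\,dx\ge0,\qquad\phi\in C_c^\infty(\mathcal O). \tag{4.4}$$

Near a boundary point of rank $r-1$, the function $\det x$ is a coordinate, and

$$\Gamma(\log\det x,\log\det x)=\operatorname{tr}x^{-1}\asymp1/\det x.$$

Take $\phi=\chi(x)\,\vartheta(n^{-1}\log\det x)$. Here $\chi$ is a cutoff at that point, and $\vartheta$ equals $1$ on $[-1,\infty)$ and $0$ on $(-\infty,-2]$. As $n\to\infty$, the integral of $\Gamma(\phi,\phi)$ stays bounded, while that of $\operatorname{tr}(x^{-1})\phi^2$ tends to infinity. Hence $\kappa\ge0$.

Now (4.3) with $a=\sqrt\kappa$ turns $H$ into $W_\nu$ with $\nu=\nu_*+2\sqrt\kappa$, which is admissible. This proves that (i) implies (iii).

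**5. Calculating the expectations.** For $f\in\mathcal G$ we have $L_0e^f=R(f)e^f$, where

$$R(f)=\mathcal A_0f+\Gamma(f,f)-g_0\in\mathcal G.$$

THEOREM 5.1. *Assume* (iii). *Let $f(t)$ solve the Riccati equation $\dot f=R(f)$ with $f(0)=f\in\mathcal G$. For small $t$ and $f$,*

$$\int_Mp_t(x,y)\,\psi(y)\,e^{f(y)}\,dy=\psi(x)\,e^{f(t)(x)}. \tag{5.1}$$

*Moreover, $(L,\Xi)$ has finite type.*

PROOF. It is enough to treat $L_0$ on $S$. We first show that the diffusion generated by $\mathcal A_0$ does not leave $S$.

On a factor $\mathcal O$, let $\det_\ell x$ be the product of the nonzero eigenvalues and let $\sigma(x)$ be the sum of their reciprocals. By (4.2),

$$W_\nu\log\det\nolimits_\ell x=\big(\nu-1+\tfrac d2(r-2\ell+1)\big)\sigma(x),$$

which is nonnegative for admissible $\nu$. Also $Y\log\det_\ell x$ is bounded for $Y\in\mathfrak{str}(J)$. Put $V_0=1+|z|^2+\sum\operatorname{tr}x_i$ and $V=V_0-\sum\log\det_{\ell_i}x_i$. Then $V$ is positive and proper on $S$, and $\mathcal A_0V\le CV$. This rules out explosion.

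By Itô's formula, $\exp\{f(t-s)(X_s)-\int_0^sg_0(X)\}$ is a local martingale. For large $C$ and small $s$, the process

$$\exp\Big\{(1-Cs)V_0(X_s)-2\int_0^sg_0(X)\Big\}$$

is a supermartingale. It dominates the square of the local martingale when $t$ and $f$ are small. So the local martingale is a martingale, and (5.1) follows.

Iterating (5.1) gives $K_we^f=e^{\gamma_w(f)}$, where $\gamma_w$ is a composition of translations and flows of $R$. In particular, small words have finite kernels.

The vector field $R$ and the translations generate a finite dimensional Lie algebra on $\mathcal G$. In the variables $z$, it is contained in the algebra of quadratic expressions in $z,\partial_z$ acting on Gaussians. On each $J_i$ it is contained in the conformal algebra, lifted to the constant term by a multiple of the divergence and extended by the constants. Here we use the fact that the field $f\circ f$ has divergence $2\nu_*\operatorname{tr}f$.

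Thus $\gamma_w$ lies in a fixed finite dimensional local Lie group. Laplace transforms near $0$ determine signed measures, so the dimension of this group bounds the rank in Definition 1.1. □

This completes the proof of Theorem 1.2.

**6. Computable functionals for a given drift.** Writing $\psi=e^{-F}$ turns (iii) into a drift equation.

COROLLARY 6.1. *Assume* (1.3). *The pair $(\mathcal A-g,\Xi)$ has finite type if and only if $M$ and $\Xi$ are as in Theorem* 1.2(iii) *and there are a smooth function $F$ and $g_0\in\mathcal G$ such that*

$$\mathcal A=\mathcal A_0+2\Gamma(F,\cdot),\qquad\mathcal A_0F+\Gamma(F,F)+g=g_0. \tag{6.1}$$

Given the drift, (6.1) lists the permitted functions $g$. Given $g$, it is a Riccati equation for the drift.

EXAMPLE 6.1. Let $L=x\partial_x^2+f(x)\partial_x-g(x)$ on $(0,\infty)$, with $\Xi$ spanned by $1$ and $x$. The metric is that of a half line, so the model has $J=\mathbb R$. Absorbing the linear drift into $F$, we have $f=\nu+2xF'$ with $\nu\ge1$. Then (6.1) becomes

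$$xf'-f+\tfrac12f^2+2xg=\tfrac12Ax^2+Bx+C,\qquad C=\tfrac12\nu^2-\nu\ge-\tfrac12.$$

These are equations (2.11) and (2.12) of [4], with $\sigma=1$. Formula (5.1) with the root $\nu\ge1$ identifies which fundamental solution gives the expectation for the process killed at the boundary.

The third Riccati equation of [4], which has a term in $x^{3/2}$, was left open there. When that term is present the pair does not have finite type. The PDE has symmetries, but they do not all preserve its minimal fundamental solution.

EXAMPLE 6.2. Let $X$ have generator $W_\nu$ on the open cone, with $\nu\ge\nu_*$. Given $\kappa\ge0$, let $a\ge0$ solve $a(a+\nu-\nu_*)=\kappa$. For small $t$ and $\lambda$, (4.3) and (5.1) give

$$E_x\Big((\det X_t)^ae^{-\langle\lambda,X_t\rangle-\kappa\int_0^t\operatorname{tr}X_s^{-1}ds}\Big)=\frac{(\det x)^a}{\det(\mathbf e+t\lambda)^{\nu+2a}}\,e^{-\langle\lambda\circ(\mathbf e+t\lambda)^{-1},\,x\rangle}.$$

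For $r=1$ this is, up to scaling, the transform found in Example 4.1 of [4]. In that case the second order part of $\xi^t$ is a multiple of that of $L$, so $\xi^t$ is a point symmetry. For $r\ge2$ it is in general a second order symmetry. This explains why point symmetries alone do not produce the matrix formulae.

EXAMPLE 6.3. The operator $|x|\Delta$ on $\mathbb R^n\setminus\{0\}$, $n\ge2$, has finite type for the affine functions. It is the model with $\ell=1$ in the spin factor of dimension $n+1$.

On the other hand, every nonconstant element of $\mathcal G$ is unbounded. So no Wright–Fisher diffusion has finite type for its coordinates, whatever the drift and the function $g$. The same holds for any diffusion on a compact manifold.

## REFERENCES

[1] BROCKETT, R. W. (1981). Nonlinear systems and nonlinear estimation theory. In *Stochastic Systems: The Mathematics of Filtering and Identification and Applications*. Reidel, Dordrecht.

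[2] BRU, M.-F. (1991). Wishart processes. *J. Theoret. Probab.* **4** 725–751.

[3] CAMERON, R. H. and MARTIN, W. T. (1945). Evaluation of various Wiener integrals by use of certain Sturm–Liouville differential equations. *Bull. Amer. Math. Soc.* **51** 73–90.

[4] CRADDOCK, M. and LENNOX, K. A. (2009). The calculation of expectations for classes of diffusion processes by Lie symmetry methods. *Ann. Appl. Probab.* **19** 127–157.

[5] CRADDOCK, M. and LENNOX, K. A. (2012). Lie symmetry methods for multi-dimensional parabolic PDEs and diffusions. *J. Differential Equations* **252** 56–90.

[6] CUCHIERO, C., KELLER-RESSEL, M., MAYERHOFER, E. and TEICHMANN, J. (2016). Affine processes on symmetric cones. *J. Theoret. Probab.* **29** 359–422.

[7] FARAUT, J. and KORÁNYI, A. (1994). *Analysis on Symmetric Cones*. Oxford Univ. Press.

[8] GRASSELLI, M. and TEBALDI, C. (2008). Solvable affine term structure models. *Math. Finance* **18** 135–153.

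[9] HILGERT, J., KOBAYASHI, T. and MÖLLERS, J. (2014). Minimal representations via Bessel operators. *J. Math. Soc. Japan* **66** 349–414.

[10] JACOBSON, N. (1962). *Lie Algebras*. Interscience, New York.

[11] KANG, J., SALMON, A. and YAU, S. S.-T. (2024). Nonexistence of finite-dimensional estimation algebras on closed smooth manifolds. arXiv:2410.08689.

[12] KOECHER, M. (1967). Imbedding of Jordan algebras into Lie algebras I. *Amer. J. Math.* **89** 787–816.

[13] MOSTOW, G. D. (1956). Fully reducible subgroups of algebraic groups. *Amer. J. Math.* **78** 200–221.

[14] PALAIS, R. S. (1957). A global formulation of the Lie theory of transformation groups. *Mem. Amer. Math. Soc.* **22**.

[15] PITMAN, J. and YOR, M. (1982). A decomposition of Bessel bridges. *Z. Wahrsch. Verw. Gebiete* **59** 425–457.

[16] SUSSMANN, H. J. and JURDJEVIC, V. (1972). Controllability of nonlinear systems. *J. Differential Equations* **12** 95–116.

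[17] YAU, S. S.-T. and HU, G.-Q. (2005). Classification of finite-dimensional estimation algebras of maximal rank with arbitrary state-space dimension and Mitter conjecture. *Internat. J. Control* **78** 689–705.
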